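# The real Delzant construction by a Lagrange multiplier

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real Delzant construction of Brendel, Kim and Moon presents the real Lagrangian attached to an involution of a Delzant polytope as a quotient of a real level set. We give a complete half-page proof. The essential point is that every real point of the toric manifold has a real lift. We obtain this lift by maximising one quadratic form on the level set, without lattices, fans, group cohomology or algebraic geometry.

## 1. The theorem

Products, moduli, square roots and exponentials of vectors are taken coordinatewise. The torus $T^k\subset\mathbb C^k$ has Lie algebra $\mathbb R^k$ and exponential map $a\mapsto e^{ia}$.

Let $M$ be a compact toric symplectic manifold with moment polytope
$$\Delta=\{x:\langle x,v_j\rangle\le\kappa_j,\ j=1,\dots,k\},$$
where the $v_j\in\mathbb Z^n$ are the primitive normals to the facets. Let $\pi:T^k\to T^n$ be the homomorphism whose differential sends $e_j$ to $v_j$. Let $K=\ker\pi$, with Lie algebra $\mathfrak k\subset\mathbb R^k$. Define
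$$\nu:\mathbb C^k\to\mathfrak k^*,\qquad \langle\nu(z),\xi\rangle=\big\langle \tfrac12|z|^2-\kappa,\ \xi\big\rangle,\qquad Z=\nu^{-1}(0).$$
The only fact we use from toric geometry is the classical Delzant construction [De], on which the statement of the theorem already depends:

> **(D)** $Z$ is a nonempty compact regular level set of $\nu$, the group $K$ acts freely on $Z$, and $M=Z/K$.

Write $p:Z\to M$ for the projection.

Let $\sigma$ be a lattice-preserving linear involution with $\sigma(\Delta)=\Delta$. It permutes the facets, so there is an involution $\tau$ of $\{1,\dots,k\}$ with $\sigma^*v_j=v_{\tau(j)}$ and $\kappa_{\tau(j)}=\kappa_j$. Let $\tau$ act on vectors by permuting their coordinates, and call a vector *symmetric* if $\tau$ fixes it. Since $\pi\tau=\sigma^*\pi$ and $\kappa$ is symmetric, $\tau$ preserves $K$, $\mathfrak k$ and $Z$.

The antisymplectic involution $\rho(z)=\overline{\tau z}$ of $\mathbb C^k$ therefore preserves $K$ and $Z$. It satisfies
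$$\rho(tz)=\rho(t)\rho(z),\qquad \rho(t)=(\tau t)^{-1}\qquad (t\in T^k).$$
The *standard antisymplectic lift* of $\sigma$ is the induced involution $R(Kz)=K\rho(z)$ of $M$. Let $L=\operatorname{Fix}(R)$, and let $Z^\rho$ and $K^\rho$ be the fixed sets of $\rho$ in $Z$ and $K$.

In [BKM] the group $K^\rho$ is called $K_R$. Its Lie algebra is $\mathfrak k_R=\{\xi\in\mathfrak k:\tau\xi=-\xi\}$. If $\rho z=z$, then $\frac12|z|^2-\kappa$ is symmetric and hence orthogonal to $\mathfrak k_R$. So $\nu$ restricts to a map $\nu_R:\operatorname{Fix}(\rho)\to(\mathfrak k/\mathfrak k_R)^*$, and $\nu_R^{-1}(0)=Z^\rho$.

**Theorem** (real Delzant construction, [BKM, Theorem B]). *For every such $M$ and $\sigma$, the projection $p$ induces a diffeomorphism*
$$\nu_R^{-1}(0)/K_R\;=\;Z^\rho/K^\rho\;\longrightarrow\;L .$$

## 2. Previous proofs and what is new

**The original proof.** In [BKM, §5] the map $Z^\rho/K^\rho\to M$ is first shown to be an embedding, by describing the tangent spaces of both quotients and proving $T_z(K^\rho z)=T_z(Kz)\cap T_zZ^\rho$. Its image is then identified with $L$ using the following assertion:

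> $(*)$ Every symmetric element of $K$ has a symmetric square root in $K$.

The only reason given for $(*)$ in the arXiv version is that $K$ is a subtorus. The assertion is true, but this reason does not suffice, as the example in Section 4 shows. A complete proof needs a further argument here.

**Complete proofs from the literature.** Foth [Fo, §2], building on O'Shea and Sjamaar [OS], treats free symplectic quotients by any compact connected group $K$ with compatible involutions. He shows that the fixed locus is a disjoint union of twisted real quotients, one for each component of
$$Q=\{t\in K:\rho(t)=t^{-1}\}.$$
The identity component contributes $Z^\rho/K^\rho$. The case of a torus with $Q=K$, which covers $\sigma=\mathrm{id}$, is due to Goldin and Holm [GH, Proposition 4.3].

For general $\sigma$, the theorem follows from Foth's result together with either of two further theorems.

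- *$Q$ is connected.* The character group of $K$ is the Picard lattice of $M$, and $Q$ is connected exactly when this lattice is flasque as a $\mathbb Z/2$-module. That it is flasque is a theorem of Voskresenskiĭ [Vo, §4.6]; see also [CS, Proposition 6] and [Du, Proposition 8.7]. It can also be checked on the fan, using completeness and the integral bases of its cones.
- *$L$ is connected.* Chenal and Manzaroli [CM], continuing work of Delaunay [Dl], prove that a compact real locus of a real equivariant torus embedding is connected. They use a birational modification and a fibration theorem.

**What is new.** The theorem is that of [BKM]. The contribution is a direct proof from (D), with two simplifications.

1. The lifting problem is solved by one application of Lagrange multipliers. This replaces both of the theorems just quoted, and it proves $(*)$ along the way. The normals $v_j$, their integrality and the connectedness of $K$ never enter the argument.
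2. We show that $Z^\rho\to L$ is a submersion, which only requires averaging a tangent vector. This replaces the immersion computation in [BKM] and [Fo], and the openness theorem of [OS] used in [Fo].

The two formal uses of freeness at the point $z$ in Steps 1 and 2 are as in [Fo] and [BKM]. Correcting $z$ by a square root is as in [BKM]. The lemma is a symmetric form of the familiar fact that a Hamiltonian flow is stationary at a maximum of its Hamiltonian. To my knowledge it has not been applied to this problem before.

## 3. The proof

Besides (D) and Lagrange multipliers, we use two textbook facts. The fixed set of a smooth involution is a submanifold, whose tangent vectors are those fixed by the differential. The quotient of a manifold by a free action of a compact Lie group is a manifold, and the projection is a submersion.

**Lemma.** *For every symmetric $a\in\mathbb R^k$ there are a symmetric $\eta\in\mathfrak k$ and a symmetric $w\in Z\cap\mathbb R_{\ge0}^k$ such that $e^{ia}w=e^{i\eta}w$.*

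*Proof.* Let $u$ maximise $f(z)=\frac12\langle a,|z|^2\rangle$ on the compact set $Z$. Then $\tau u$ is also a maximiser. Since $f$ and $\nu$ are affine functions of $|z|^2$, the symmetric point
$$w=\sqrt{\tfrac12\big(|u|^2+|\tau u|^2\big)}$$
lies in $Z$ and is a maximiser too.

The gradients of $f$ and $\langle\nu,\xi\rangle$ at $w$ are $aw$ and $\xi w$. By Lagrange multipliers, $aw=\xi w$ for some $\xi\in\mathfrak k$. Averaging this equation with its image under $\tau$ gives $aw=\eta w$, where $\eta=\frac12(\xi+\tau\xi)$. Thus $a_j=\eta_j$ whenever $w_j\neq0$, and so $e^{ia}w=e^{i\eta}w$. ∎

*Proof of the theorem.* Since $p\rho=Rp$, the map $p$ sends $Z^\rho$ into $L$.

**Step 1: $Z^\rho\to L$ is onto.** Let $Kz\in L$, so that $\rho z=tz$ for some $t\in K$. Then $z=\rho(tz)=(\tau t)^{-1}tz$, so $t$ is symmetric by freeness. Write $t=e^{ia}$ with $a\in[0,2\pi)^k$. Then $a$ is symmetric, and the lemma gives $tw=e^{i\eta}w$. Both $t$ and $e^{i\eta}$ lie in $K$, so freeness at $w$ gives $t=e^{i\eta}$. Since $\eta$ is symmetric,
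$$\rho(e^{i\eta/2}z)=e^{-i\eta/2}\,tz=e^{i\eta/2}z .$$
So $e^{i\eta/2}z$ is a point of $Z^\rho$ in the orbit $Kz$.

**Step 2: its fibres are the $K^\rho$-orbits.** For $z\in Z^\rho$ and $s\in K$ we have $\rho(sz)=\rho(s)z$. By freeness, this equals $sz$ exactly when $s\in K^\rho$.

**Step 3: it is a submersion.** Let $z\in Z^\rho$ and $Y\in T_{p(z)}L$. Choose $X\in T_zZ$ with $dp(X)=Y$. The vector $\frac12(X+d\rho\,X)$ is tangent to $Z^\rho$, and $dp$ sends it to $\frac12(Y+dR\,Y)=Y$.

Hence the induced map $Z^\rho/K^\rho\to L$ is a bijective submersion, and therefore a diffeomorphism. ∎

## 4. Two complements

Neither is needed for the proof above.

### Why the lifting step needs an argument

Consider the kite with
$$v_1=(1,1),\quad v_2=(1,-1),\quad v_3=(-2,1),\quad v_4=(-2,-1),\qquad \kappa_j=\tfrac12 .$$
It is not Delzant. It is preserved by $\sigma(x,y)=(x,-y)$, with $\tau=(12)(34)$. The $v_j$ generate $\mathbb Z^2$, so
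$$K=\{s\in T^4:\ s_1s_2=(s_3s_4)^2,\ \ s_1s_3=s_2s_4\}$$
is a subtorus.

The point $z=(i,i,1,1)\in Z$ has trivial stabiliser, and $\rho z=tz$ with $t=(-1,-1,1,1)\in K$. The $K$-invariant function $z_1z_2/(z_3z_4)^2$ equals $-1$ on $Kz$. But it is positive at every $\rho$-fixed point with nonzero coordinates. So the free, $\rho$-invariant orbit $Kz$ contains no $\rho$-fixed point, and $(*)$ fails for $t$.

It is therefore not enough that $K$ is a torus acting freely at $z$. One must use freeness elsewhere on $Z$, and the lemma finds a point $w$ at which to use it.

### Connectedness

The connectedness of $L$, an input to one of the routes in Section 2, now follows from the same lemma.

**Corollary.** *$L$ is nonempty and connected.*

*Proof.* Let $P$ be the set of symmetric points of $Z\cap\mathbb R^k_{\ge0}$. It is nonempty by the lemma, and $w\mapsto|w|^2$ maps it homeomorphically onto a convex set. Hence
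$$C=\{e^{ib}w:\ w\in P,\ b\in\mathbb R^k,\ \tau b=-b\}$$
is connected. Polar coordinates show that $Z^\rho$ is the union of the sets $\varepsilon C$ over all symmetric $\varepsilon\in\{\pm1\}^k$. By the theorem, $L$ is the union of the connected sets $p(\varepsilon C)$. The lemma, applied with $e^{ia}=\varepsilon$, gives $w\in P$ with $p(\varepsilon w)=p(w)$. So each $p(\varepsilon C)$ meets $p(C)$. ∎
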